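\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}[theo]{Corollary}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\K{\mathbb K}

\title{\sc{Rotation bounds\\ for homeomorphisms with integrable distortion\\ via the maximum principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the sharp rotation bound of Clop, Hitruhin and Sengupta for planar homeomorphisms with distortion in $L^p_{loc}$, $p>1$, and H\"older continuous inverse. The proof applies the maximum principle to the argument of the map, and then the Cauchy--Schwarz inequality. It uses no moduli of path families. The same computation improves the bound from $O$ to $o$, for every $p\geq1$.
\end{abstract}

\section{Introduction}

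A homeomorphism $f\in W^{1,1}_{loc}(\C;\C)$ has \emph{finite distortion} if
\begin{equation}\label{dist}
|Df(z)|^2\leq \K(z,f)\,J(z,f)\qquad\text{for almost every }z\in\C,
\end{equation}
where $\K(\cdot,f)\geq1$ is measurable and finite almost everywhere. Here $|Df|$ is the operator norm of the differential and $J(\cdot,f)=\det Df$. Bounded distortion corresponds to quasiconformality. The general theory can be found in \cite{AIM,HK}.

Suppose that $f(0)=0$ and $f(1)=1$. How fast $f$ can spiral at the origin depends on the size of its distortion. For quasiconformal maps, $|\arg f(z)|$ grows at most like $\log(1/|z|)$, and the best constant is given in \cite{AIPS}. Hitruhin showed that the rate becomes $\log^2(1/|z|)$ for exponentially integrable distortion \cite{H16}, and that
$$|\arg f(z)|\leq C\,|z|^{-\frac2p}\qquad\text{for small }|z|$$
when $\K(\cdot,f)\in L^p_{loc}$ \cite{H18}. Motivated by the flows of Yudovich solutions to the Euler equations, Clop, Hitruhin and Sengupta \cite[Theorem 1]{CHS} found that a H\"older continuous inverse halves the last exponent, up to a logarithm. The purpose of this note is to give a simpler proof of their theorem.

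\begin{theo}[Clop--Hitruhin--Sengupta]\label{main}
Let $p>1$ and $\alpha>1$. Let $f:\C\to\C$ be a homeomorphism of finite distortion which fixes $0$ and $1$, has $\K(\cdot,f)\in L^p_{loc}$, and satisfies, for some $c>0$,
\begin{equation}\label{holder}
|f(x)-f(y)|\geq c\,|x-y|^\alpha\qquad\text{for small }|x-y|.
\end{equation}
Then, for all sufficiently small $z\neq0$,
$$|\arg f(z)|\leq C\sqrt\alpha\;|z|^{-\frac1p}\,\log^{\frac12}\left(\frac1{|z|}\right),$$
where $C$ depends only on $p$ and $\|\K(\cdot,f)\|_{L^p(B(0,e))}$.
\end{theo}

The proof in \cite{CHS} follows the method of \cite{H18}, as does its extension to general compression rates by Hitruhin and Sengupta \cite{HS}. It rests on the weighted modulus inequality for homeomorphisms with integrable distortion, which is one of the main results of \cite{H18}. That inequality is applied to the paths joining $[|z|,1]$ to $(-\infty,0]$. The modulus of the image family is then bounded from below by locating, on every ray, many disjoint segments that join two interlaced spirals, and by combining their contributions through the inequality between the arithmetic and harmonic means.

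We need neither the modulus inequality nor any analysis of the image curves. The argument of a homeomorphism has no local extrema, and this leads directly to
\begin{equation}\label{key}
|\arg f(z)|\leq\int_{|z|/e\,\leq|\zeta|\leq\, e}\frac{|Df(\zeta)|}{|\zeta|\,|f(\zeta)|}\,dA(\zeta),
\end{equation}
where $dA$ is Lebesgue measure. The distortion plays no part in \eqref{key}. The Cauchy--Schwarz inequality then splits the integral into two factors, which give the power and the logarithm in Theorem \ref{main}. Truncating the distortion in the first factor gives slightly more.

\begin{coro}\label{littleo}
Let $1\leq p<\infty$, and let $f:\C\to\C$ be a homeomorphism of finite distortion which fixes $0$ and $1$ and has $\K(\cdot,f)\in L^p_{loc}$. If $|f(z)|\geq c|z|^\alpha$ near the origin for some $c,\alpha>0$, then
$$|\arg f(z)|=o\left(|z|^{-\frac1p}\log^{\frac12}\left(\frac1{|z|}\right)\right)\qquad\text{as }z\to0.$$
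\end{coro}

For $p=1$ this is due to Hitruhin and Sengupta \cite{HS}, who treat that case with a separate test function.

The devices we use are classical. Controlling a function without local extrema by its gradient on a family of surrounding curves goes back to Lebesgue \cite{L}, and it is the usual route to continuity estimates for mappings of finite distortion \cite{HK}. The Cauchy--Schwarz step is the length--area method of Gr\"otzsch. Integrals of the distortion against $|\zeta|^{-2}$ appear in work on rotation by Gutlyanski\u{\i} and Martio \cite{GM} and by Balogh, F\"assler and Platis \cite{BFP}. Our estimate \eqref{first} for this integral is a continuous version of a dyadic computation in \cite{CHS}. The contribution of this note is to apply Lebesgue's device to $\arg f$, on rectangles in logarithmic coordinates, in place of the modulus argument.

Section 2 fixes the branch of the argument and recalls two textbook facts. Theorem \ref{main} is proved in Section 3. Section 4 contains the proof of Corollary \ref{littleo} and compares it with the known examples.

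\section{Preliminaries}

Let $f:\C\to\C$ be a homeomorphism fixing $0$ and $1$. The function $w\mapsto f(e^w)$ has no zeros and $\C$ is simply connected. Hence there is a unique continuous $\theta:\C\to\R$ with
$$f(e^w)=|f(e^w)|\,e^{i\theta(w)},\qquad\theta(0)=0.$$
For $z=re^{i\varphi}$, with $0<r<1$ and $0\leq\varphi<2\pi$, we understand $\arg f(z)$ as $\theta(\log r+i\varphi)$. The quantity we shall estimate is
$$\Theta(r)=\max_{Q_0}\theta-\min_{Q_0}\theta,\qquad\text{where }Q_0=[\log r,0]\times[0,2\pi].$$
Since $0\in Q_0$, we have $|\arg f(z)|\leq\Theta(r)$. Likewise, $\Theta(r)$ bounds the angle $|\theta(\log r+i\varphi)-\theta(i\varphi)|$ through which the curve $f([z,z/|z|])$ turns about the origin. Thus the formulation of Theorem \ref{main} by winding numbers in \cite[Section 3]{CHS} is covered as well.

Besides the chain rule, we use two facts about Sobolev functions. Neither involves distortion.

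\medskip\noindent
\emph{Absolute continuity on lines} \cite[Section 4.9]{EG}. A continuous function in $W^{1,1}_{loc}(\C)$ is locally absolutely continuous on almost every horizontal and almost every vertical line. Its classical and weak partial derivatives agree almost everywhere.

\medskip\noindent
\emph{The area inequality} (see \cite{Ha} or \cite[Appendix]{HK}). If $f\in W^{1,1}_{loc}(\C;\C)$ is a homeomorphism, $E$ is a Borel set and $\eta\geq0$ is a Borel function, then
\begin{equation}\label{area}
\int_E\eta(f(\zeta))\,|J(\zeta,f)|\,dA(\zeta)\leq\int_{f(E)}\eta(\xi)\,dA(\xi).
\end{equation}
This half of the change of variables formula does not require Lusin's condition $(N)$. Indeed, up to a null set, $E$ is a countable disjoint union of sets on which $f$ is Lipschitz. The area formula applies on each of them, and their images are disjoint subsets of $f(E)$.

\section{Spiraling bounds}

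\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<r<1$ and write $\Omega_r=\{\zeta: r/e\leq|\zeta|\leq e\}$.

\medskip\noindent
\emph{Step 1: the maximum principle.} Locally, $\theta$ is the composition of the exponential, the homeomorphism $f$, and a smooth branch of the argument. All three maps are open, so $\theta$ has no local extrema. By the chain rule, $\theta\in W^{1,1}_{loc}(\C)$ and, almost everywhere,
\begin{equation}\label{chain}
|\nabla\theta(w)|\leq\frac{|\zeta|\,|Df(\zeta)|}{|f(\zeta)|},\qquad\zeta=e^w.
\end{equation}
Consider the rectangles
$$Q_t=[\log r-t,\;t]\times[-t,\;2\pi+t],\qquad0\leq t\leq1.$$
The maximum and the minimum of $\theta$ over $Q_t$ are attained at two points of $\partial Q_t$, and they differ by at least $\Theta(r)$ because $Q_0\subset Q_t$. For almost every $t$, the function $\theta$ is absolutely continuous on all four sides of $Q_t$. Integrating along each of the two boundary arcs between these points gives
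$$2\,\Theta(r)\leq\int_{\partial Q_t}|\nabla\theta|\,ds\qquad\text{for almost every }t\in(0,1).$$
The four sides move at unit speed and sweep out non-overlapping parts of $Q_1$. So integration in $t$ yields $2\,\Theta(r)\leq\int_{Q_1}|\nabla\theta|\,dA$. The height of $Q_1$ is $2\pi+2<4\pi$, so $\zeta=e^w$ maps $Q_1$ onto $\Omega_r$ at most two-to-one. Using \eqref{chain} and $dA(w)=|\zeta|^{-2}dA(\zeta)$, we obtain
\begin{equation}\label{osc}
\Theta(r)\leq\int_{\Omega_r}\frac{|Df(\zeta)|}{|\zeta|\,|f(\zeta)|}\,dA(\zeta).
\end{equation}
In particular, \eqref{key} holds.

\medskip\noindent
\emph{Step 2: Cauchy--Schwarz.} By \eqref{osc} and \eqref{dist},
\begin{equation}\label{cs}
\Theta(r)^2\leq\int_{\Omega_r}\frac{\K(\zeta,f)}{|\zeta|^2}\,dA(\zeta)\;\int_{\Omega_r}\frac{J(\zeta,f)}{|f(\zeta)|^2}\,dA(\zeta).
\end{equation}
Let $\|\cdot\|_p$ denote the norm of $L^p(B(0,e))$. For the first factor, H\"older's inequality gives
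\begin{equation}\label{first}
\int_{\Omega_r}\frac{\K(\zeta,f)}{|\zeta|^2}\,dA(\zeta)
\leq\|\K(\cdot,f)\|_p\left(\int_{|\zeta|\geq r/e}|\zeta|^{-\frac{2p}{p-1}}\,dA(\zeta)\right)^{\frac{p-1}p}
=c_p\,\|\K(\cdot,f)\|_p\;r^{-\frac2p},
\end{equation}
with $c_p=e^{2/p}(\pi(p-1))^{1-1/p}$.

For the second factor, take $y=0$ in \eqref{holder}. As $f$ is continuous and vanishes only at $0$, there are $a,b>0$ such that $a|\zeta|^\alpha\leq|f(\zeta)|\leq b$ for all $|\zeta|\leq e$. Thus $f(\Omega_r)$ lies in the annulus $a(r/e)^\alpha\leq|\xi|\leq b$, and \eqref{area} gives, for all small $r$,
\begin{equation}\label{second}
\int_{\Omega_r}\frac{J(\zeta,f)}{|f(\zeta)|^2}\,dA(\zeta)
\leq\int_{f(\Omega_r)}\frac{dA(\xi)}{|\xi|^2}
\leq2\pi\log\frac{b\,e^\alpha}{a\,r^\alpha}
\leq4\pi\alpha\log\frac1r.
\end{equation}
Inserting \eqref{first} and \eqref{second} in \eqref{cs}, with $r=|z|$, proves the theorem with $C=(4\pi c_p\|\K(\cdot,f)\|_p)^{1/2}$.
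\end{proof}

\section{Optimality of spiraling}

Let $p>1$, and let $h$ be an increasing homeomorphism of $[0,\infty)$, so that $h(r)\to0$ as $r\to0$, as slowly as one likes. According to \cite[Theorem 3]{CHS}, there is a map $f$ which satisfies the hypotheses of Theorem \ref{main} for $\alpha>3p/(p-1)$ and has
$$|\arg f(r_n)|\geq h(r_n)\,r_n^{-\frac1p}\log^{\frac12}\left(\frac1{r_n}\right)$$
along a sequence $r_n\to0$. Examples for $p=1$ are given in \cite{HS}. We do not use or reprove these constructions. They show that no rate of decay can be prescribed in Corollary \ref{littleo}. Conversely, the corollary shows that the factor $h(r_n)$ cannot be replaced by a positive constant.

\begin{proof}[Proof of Corollary \ref{littleo}]
The proofs of \eqref{cs} and \eqref{second} do not involve $p$, and they use \eqref{holder} only with $y=0$. So both estimates remain valid. For $\lambda>0$, write $\K(\cdot,f)\leq\lambda+(\K(\cdot,f)-\lambda)_+$ and treat the last term as in \eqref{first}. This gives
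$$\int_{\Omega_r}\frac{\K(\zeta,f)}{|\zeta|^2}\,dA(\zeta)\leq2\pi\lambda\log\frac{e^2}r+c_p\,\|(\K(\cdot,f)-\lambda)_+\|_p\;r^{-\frac2p}.$$
The same holds for $p=1$ with $c_1=e^2$, since $|\zeta|\geq r/e$ on $\Omega_r$. Hence
$$\limsup_{r\to0}\frac{r^{2/p}\,\Theta(r)^2}{\log(1/r)}\leq4\pi\alpha\,c_p\,\|(\K(\cdot,f)-\lambda)_+\|_p.$$
By dominated convergence, the right-hand side tends to $0$ as $\lambda\to\infty$.
\end{proof}

\end{document}
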